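\documentclass{article}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{microtype}
\usepackage{hyperref}

\newcommand{\den}{\operatorname{den}}
\newcommand{\dB}{\den_{\mathrm B}}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{problem}{Problem}

\title{Nearly Linear Exponents for Multicolor\\ Ordered Ramsey Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H^<$ be an ordered $d$-degenerate graph with $n$ vertices and interval chromatic number $\chi$. Balko and Grinerov\'a (2026) bounded its $q$-color ordered Ramsey number by $n^{O(d^{q-1}\lceil\log\chi\rceil^{q-1})}$ and suggested that the factor $d^{q-1}$ can be reduced. We reduce it to a nearly linear one. For fixed $q$ and $\chi$, we obtain the exponent $d(\log 2d)^{O(1)}$, which is optimal up to the polylogarithmic factor among exponents valid for all $n$. For fixed $q$ and $\varepsilon>0$, we obtain the exponent $d^{1+\varepsilon}(\log2\chi)^{O(1)}$. For $\chi\ge3$ we also obtain the exponent $O(qd\lceil\log\chi\rceil^{q-1}+q^2d^2\lceil\log\chi\rceil^{q-2})$, with an absolute implied constant.
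\end{abstract}

\section{Introduction}

For a graph $H$ and an integer $q\ge2$, the \emph{Ramsey number} $r(H;q)$ is the least $N$ for which a monochromatic copy of $H$ appears whenever the edges of $K_N$ receive colors from $[q]=\{1,\dots,q\}$. For complete graphs, these numbers are exponential in the number of vertices~\cite{erdos,es}.

Sparse graphs behave much better. Their Ramsey numbers are linear in the number $n$ of vertices if the maximum degree~\cite{crst}, or just the degeneracy~\cite{lee}, is bounded. The dependence on the degree has been harder to control for three or more colors than for two, because a pair of sets that is sparse in one color need not be almost complete in another. Dragani\'c and Sudakov~\cite{ds} recently overcame this difficulty and proved $r(H;q)\le q^{8q\Delta}n$ for graphs of maximum degree $\Delta$. For $d$-degenerate $k$-colorable graphs, Chen and Lin~\cite{cl} obtained $r(H;q)\le q^{O(qdk)}n$.

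We consider the same difficulty for \emph{ordered Ramsey numbers}, where the copy has to respect a given order of the vertices. Here the bounds for sparse graphs are powers of $n$, and the degeneracy $d$ enters the exponent. For two colors, the known exponent is linear in $d$~\cite{cfls}. For $q$ colors, it has so far been of order $d^{q-1}$~\cite{bg}. We show that, up to lower-order factors, additional colors do not cost additional powers of $d$.

\section{Preliminaries}

Logarithms are binary, and the graphs that we embed have at least one edge. Subscripts in $O(\cdot)$ list the parameters on which the implied constant depends.

An \emph{ordered graph} $H^<$ is a graph $H$ whose vertices are linearly ordered. The \emph{ordered Ramsey number} $r_<(H^<;q)$ is the least $N$ such that each $q$-coloring of the edges of the complete graph on $[N]$ has a monochromatic order-preserving copy of $H^<$. The \emph{interval chromatic number} of $H^<$ is the least number of independent intervals that partition its vertex set. The graph is \emph{$d$-degenerate} if it has a \emph{degeneracy ordering} $v_1,\dots,v_n$, in which each $v_j$ is adjacent to at most $d$ vertices $v_i$ with $i<j$. This ordering is unrelated to the order of $H^<$. The words \emph{earlier} and \emph{later} always refer to the degeneracy ordering.

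We write $X<Y$ if all elements of $X$ are smaller than all elements of $Y$. A \emph{pair} consists of two disjoint nonempty vertex sets $X,Y$, and $\den_c(X,Y)$ is the proportion of the edges between them that have color $c$. We abbreviate $\{x\}$ to $x$ in this notation. The red and blue neighborhoods of $x$ are $N_{\mathrm R}(x)$ and $N_{\mathrm B}(x)$.

A \emph{transversal copy} of $H$ in disjoint sets $V_1,\dots,V_n$ is a copy in which each $v_i$ is mapped into $V_i$. Suppose that $H^<$ has interval chromatic number $\chi$ and that $U_1<\dots<U_\chi$ have at least $n$ elements each. Cut each $U_a$ into $n$ consecutive pieces of size at least $\lfloor|U_a|/n\rfloor\ge n^{-2}|U_a|$. Assign distinct pieces of $U_a$, in increasing order, to the vertices in the $a$th independent interval of $H^<$, and let $V_i$ be the piece of $v_i$. We call $V_1,\dots,V_n$ a \emph{frame} in $U_1,\dots,U_\chi$. Transversal copies in a frame are order-preserving. If $v_iv_j$ is an edge, then $V_i\subseteq U_a$ and $V_j\subseteq U_b$ for some $a\ne b$, and
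\begin{equation}\label{eq-frame}
\den_c(V_i,V_j)\le n^4\den_c(U_a,U_b)\qquad\text{for every color }c.
\end{equation}

\section{Related Work}

The systematic study of ordered Ramsey numbers began with Balko, Cibulka, Kr\'al, and Kyn\v{c}l~\cite{bckk} and Conlon, Fox, Lee, and Sudakov~\cite{cfls}. Let $H^<$ be $d$-degenerate, with $n$ vertices and interval chromatic number $\chi$. It is shown in~\cite{cfls} that $r_<(H^<;2)\le n^{32d\log\chi}$. For forests, Gishboliner and Li~\cite{gl} sharpened this to $O(n^{1+\lceil\log\chi\rceil})$.

For more colors, Balko and Grinerov\'a treated the case $\chi=2$ in~\cite{bg1} and the general case in~\cite{bg}, which is the work closest to ours. Say that a degeneracy ordering has \emph{overlap at most $p$} if the ends of each edge $v_iv_j$ with $i<j$ have fewer than $p$ common neighbors in $\{v_1,\dots,v_{i-1}\}$. The overlap is always at most $d$. For $d,p\ge2$ and $n\ge3$, the main theorem of~\cite{bg} states that
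\begin{equation}\label{eq-bg}
r_<(H^<;q)\le n^{60dp^{q-2}\lceil\log\chi\rceil^{q-1}},\quad\text{and hence}\quad r_<(H^<;q)\le n^{60d^{q-1}\lceil\log\chi\rceil^{q-1}}.
\end{equation}
For triangle-free graphs, the same paper gives the exponent $21q^2d\lceil\log\chi\rceil^{q-1}$, and its authors express the belief that the factor $d^{q-1}$ in~\eqref{eq-bg} admits a similar improvement.

The power of $\log\chi$ in~\eqref{eq-bg} cannot be lowered. Indeed, Li~\cite{li} proved that almost all ordered perfect matchings $M^<$ on $n$ vertices satisfy
\begin{equation}\label{eq-li}
r_<(M^<;q)\ge n^{c_q(\log n/\log\log n)^{q-1}}
\end{equation}
for some $c_q>0$. We therefore concentrate on the dependence on $d$.

\section{Our Results}

Our first theorem makes the exponent linear in $d$, up to a polylogarithmic factor, for any fixed number of colors and any fixed interval chromatic number.

\begin{thm}\label{thm-fixed}
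For all integers $q,\chi\ge2$ there is a constant $C=C(q,\chi)$ such that, for all $d\ge1$, every ordered $d$-degenerate graph $H^<$ with $n$ vertices and interval chromatic number $\chi$ satisfies
\[
r_<(H^<;q)\le n^{Cd(\log 2d)^{4q^2}}.
\]
\end{thm}

For fixed $q$ and $\chi$, an exponent that is valid for all $n$ must be $\Omega(d/\log d)$. To see this, take $K_{d,d}$ with one part preceding the other, and append a disjoint monotone path on $\chi-1$ vertices. This graph is $d$-degenerate and has $2d+\chi-1$ vertices and interval chromatic number $\chi$. A random coloring shows that its Ramsey number is at least $2^{d/2}$.

The constant in Theorem~\ref{thm-fixed} grows quickly with $\chi$. At the price of a factor $d^\varepsilon$, the dependence on $\chi$ becomes polylogarithmic.

\begin{thm}\label{thm-eps}
For every integer $q\ge2$ and every $\varepsilon>0$ there is a constant $C=C(q,\varepsilon)$ such that, for all $d\ge1$ and $\chi\ge2$, every ordered $d$-degenerate graph $H^<$ with $n$ vertices and interval chromatic number $\chi$ satisfies
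\[
r_<(H^<;q)\le n^{Cd^{1+\varepsilon}\lceil\log\chi\rceil^{C}}.
\]
\end{thm}

Our last bound is explicit in all parameters and keeps the optimal power of $\log\chi$. We leave out the case $\chi=2$, which the triangle-free bound of~\cite{bg} covers.

\begin{thm}\label{thm-explicit}
Let $d,p\ge1$ and $q\ge2$ be integers. Let $H^<$ be an ordered $d$-degenerate graph with $n$ vertices, interval chromatic number $\chi\ge3$, and a degeneracy ordering of overlap at most $p$. Then
\[
r_<(H^<;q)\le n^{24qd\lceil\log\chi\rceil^{q-1}+3200q^2dp\lceil\log\chi\rceil^{q-2}}.
\]
\end{thm}

Thus the factor $p^{q-2}$ in~\eqref{eq-bg} is replaced by $O(q+q^2p/\log\chi)$. The choice $p=d$ gives the following.

\begin{cor}\label{cor-explicit}
For $q\ge2$, every ordered $d$-degenerate graph $H^<$ with $n$ vertices and interval chromatic number $\chi\ge3$ satisfies
\[
r_<(H^<;q)\le n^{24qd\lceil\log\chi\rceil^{q-1}+3200q^2d^2\lceil\log\chi\rceil^{q-2}}.
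\]
In particular, the exponent is $O(q^2d\lceil\log\chi\rceil^{q-1})$ whenever $d\le\log\chi$.
\end{cor}

Together, these results save a power of $d$ over the second bound in~\eqref{eq-bg} for each $q\ge3$, uniformly in $\chi$. Indeed, put $\gamma=1/(2C(q,1/2)+2)$. Use Corollary~\ref{cor-explicit} if $\lceil\log\chi\rceil>d^\gamma$, and Theorem~\ref{thm-eps} with $\varepsilon=1/2$ otherwise. In both cases the exponent is $O_q(d^{2-\gamma}\lceil\log\chi\rceil^{q-1})$.

Like~\cite{bg,cfls}, we use greedy embedding in the style of Graham, R\"odl, and Ruci\'nski~\cite{grr}. The loss in~\eqref{eq-bg} comes from triangles. When a vertex is embedded, the candidate sets of two adjacent neighbors shrink at the same time, and a color that was sparse may concentrate between them. We give two embedding lemmas that deal with this in different ways. The first yields Theorems~\ref{thm-fixed} and~\ref{thm-eps}, and the second yields Theorem~\ref{thm-explicit}.

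\section{Open Problems}

We do not reach the full strength of the triangle-free bound for all graphs. Corollary~\ref{cor-explicit} answers the following question only when $d=O(\log\chi)$.

\begin{problem}
Is $r_<(H^<;q)\le n^{O_q(d\lceil\log\chi\rceil^{q-1})}$ for every ordered $d$-degenerate graph $H^<$ with $n$ vertices and interval chromatic number $\chi$?
\end{problem}

The example after Theorem~\ref{thm-fixed} has $O(d)$ vertices, so it says nothing about graphs that are large compared to their degeneracy. For two colors, a question of the following type goes back to~\cite{bckk}.

\begin{problem}
Are there $q$, $\chi$, and $c>0$ such that, for every $d$, there are ordered $d$-degenerate graphs $H^<$ with interval chromatic number $\chi$, an arbitrarily large number $n$ of vertices, and $r_<(H^<;q)\ge n^{cd}$?
\end{problem}

\paragraph{Declaration on AI use.} The arguments and the text of this paper were produced by an AI system.

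\section{Proof of Theorem~\ref{thm-fixed}}\label{sec-fixed}

From now on, $H^<$ is an ordered $d$-degenerate graph with $n\ge2$ vertices, interval chromatic number $\chi$, and degeneracy ordering $v_1,\dots,v_n$.

We do not make the colors sparse in a prescribed order and to a prescribed density. Instead, we record roughly how sparse each color is, and we pass to smaller sets whenever this record can be improved. We then show that sets in which no improvement is possible contain $H^<$.

Fix integers $K\ge2$, $P\ge1$, and $\sigma\ge0$. Put $Q=(P+1)^q$ and $D=(6QK)^q$, and assume that
\begin{equation}\label{eq-param}
K^{P-1}\ge dQD^2.
\end{equation}
Further, let
\begin{equation}\label{eq-param2}
L=2\sigma+4q+6,\qquad t=dD,\qquad\kappa=tQL,\qquad\ell=2\kappa D=2dQLD^2.
\end{equation}
Set $h(0)=0$ and $h(j)=LK^{j-1}$ for $j\in[P]$. Condition~\eqref{eq-param} says that $h(P)\ge\kappa D$.

A \emph{rank vector} is a vector $\rho\in\{0,\dots,P\}^q$, and $\rho_c$ is the \emph{rank} of color $c$. There are $Q$ rank vectors. The \emph{height} $\tau(\rho)\in\{0,\dots,Q-1\}$ is the number whose digits in base $P+1$ are the entries of $\rho$ in nonincreasing order. Put
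\[
b_c(\rho)=(Q-\tau(\rho))\,h(\rho_c).
\]
A pair $X,Y$ \emph{obeys} $\rho$ if $\den_c(X,Y)\le n^{-b_c(\rho)}$ for all $c\in[q]$. It \emph{improves} $\rho$ if it obeys a rank vector of height greater than $\tau(\rho)$. Every pair obeys the zero vector. A rank vector obeyed by some pair has a zero entry, since $qn^{-L}<1$.

In the next three lemmas, one of the $q$ colors is called red. We begin with what can be said about a pair that gives no improvement.

\begin{lemma}\label{lem-dichotomy}
Let $\rho$ be a rank vector in which red has rank zero, and let $u\in[P]$. If a pair $X,Y$ does not improve $\rho$, then its red density exceeds $n^{-Qh(u)}$, or some color $c$ with $\rho_c\ge u$ satisfies
\[
\den_c(X,Y)>n^{-(Q-\tau(\rho)-1)h(\rho_c)}.
\]
\end{lemma}

\begin{proof}
Define $\rho'$ by giving red the rank $u$, keeping all ranks that are at least $u$, and setting the other ranks to zero. In nonincreasing order, both $\rho$ and $\rho'$ begin with the kept ranks. The next entry is $u$ in $\rho'$ and is smaller than $u$ in $\rho$. Hence $\tau(\rho')\ge\tau(\rho)+1$. If both alternatives failed, then the pair would obey $\rho'$.
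\end{proof}

For an edge $xy$ of color $c$, let
\[
\beta_\rho(x,y)=b_c(\rho)-\tfrac12h(\rho_c)=\bigl(Q-\tau(\rho)-\tfrac12\bigr)h(\rho_c)\ge0.
\]
A tuple $(y_1,\dots,y_s)$ of vertices outside a nonempty set $A$, with repetitions allowed, is \emph{$(A,\rho)$-scattered} if
\begin{equation}\label{eq-scattered}
\frac1{|A|}\sum_{x\in A}n^{\beta_\rho(x,y_1)+\dots+\beta_\rho(x,y_s)}\le n^{2t}.
\end{equation}
Informally, few vertices of $A$ send many edges of sparse colors to the tuple. The empty tuple is scattered, and deleting an entry preserves the property.

Given the tuple and a set $W\subseteq A$, a \emph{cell} is obtained by prescribing the color of $wy_a$ for some of the indices $a\in[s]$, possibly none, and taking all $w\in W$ that comply. The cell \emph{ignores} the remaining indices.

The next lemma finds many common red neighbors of a scattered tuple. We go through the entries several times. An entry at which red is too rare is given a sparse color for the moment. By~\eqref{eq-scattered} this happens to few entries, so in the next pass we can accept a much smaller red density at each of them.

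\begin{lemma}\label{lem-passes}
Let $\rho$ be a rank vector in which red has rank zero. Let $(y_1,\dots,y_s)$ be $(A,\rho)$-scattered, where $s\le t$, and let $W\subseteq A$ satisfy $|W|\ge n^{-\kappa-1}|A|$. Suppose that
\begin{itemize}
\item[$(*)$] for every $a\in[s]$ and every cell $S$ that ignores $a$ and has size at least $n^{-\kappa D}|A|$, the pair $S,\{y_a\}$ does not improve $\rho$.
\end{itemize}
Then $y_1,\dots,y_s$ have at least $n^{-\kappa D/16}|A|$ common red neighbors in $W$.
\end{lemma}

\begin{proof}
Write $\tau=\tau(\rho)$. Let $0=j_0<\dots<j_m$ be the distinct entries of $\rho$ that are smaller than $P$, and let $j_{m+1}=P$. Put $E_k=3\kappa(6QK)^k$ for $0\le k\le m$. As $m\le q-1$ and $K\ge2$, we have
\begin{equation}\label{eq-E}
2t\le E_k\qquad\text{and}\qquad4QE_k\le\kappa D.
\end{equation}
For $J\subseteq[s]$, let $W(J)$ be the cell that ignores the indices in $J$ and prescribes red at all others. Starting from $J_0=[s]$, in pass $k=0,\dots,m$ we construct $J_{k+1}\subseteq J_k$ such that
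\begin{equation}\label{eq-pass}
|W(J_{k+1})|\ge n^{-E_k}|A|\qquad\text{and}\qquad|J_{k+1}|\,h(j_{k+1})\le4E_k.
\end{equation}

Consider pass $k$, and let $u=j_k+1\in[P]$. We first check that
\begin{equation}\label{eq-budget}
|W(J_k)|\,n^{-Qh(u)|J_k|}\ge n^{-E_k}|A|.
\end{equation}
For $k=0$, this holds because $\kappa+1+QLt\le3\kappa$. For $k\ge1$, we have $h(u)=Kh(j_k)$, so it follows from~\eqref{eq-pass} for the previous pass and from $E_{k-1}+4QKE_{k-1}\le E_k$.

Start with $S=W(J_k)$ and treat the indices $a\in J_k$ one at a time. When $a$ is treated, the current cell $S$ ignores $a$. Provided that $|S|\ge n^{-\kappa D}|A|$, condition $(*)$ allows us to apply Lemma~\ref{lem-dichotomy} to $S,\{y_a\}$. If the first alternative holds, we prescribe red at $a$. Otherwise, we prescribe a color $c$ given by the second alternative and call $a$ \emph{deferred}. In this case $\rho_c\ge u$, and thus $\rho_c\ge j_{k+1}$.

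At any moment of the pass, let $\Sigma$ be the sum of $h(\rho_c)$ over the indices deferred so far, where $c$ is the color prescribed at the index. Then
\begin{equation}\label{eq-sandwich}
n^{-E_k-(Q-\tau-1)\Sigma}\le\frac{|S|}{|A|}\le n^{2t-(Q-\tau-1/2)\Sigma}.
\end{equation}
The lower bound follows from~\eqref{eq-budget} and Lemma~\ref{lem-dichotomy}. The upper bound follows from~\eqref{eq-scattered}, as each $x\in S$ contributes at least $n^{(Q-\tau-1/2)\Sigma}$ to the sum. Comparing the two bounds gives $\Sigma\le2(E_k+2t)\le4E_k$. By~\eqref{eq-sandwich} and~\eqref{eq-E}, we then have $|S|/|A|\ge n^{-4QE_k}\ge n^{-\kappa D}$. Hence the next index can always be treated, and the pass can be completed.

Let $J_{k+1}$ be the set of deferred indices. Each of them contributes at least $h(j_{k+1})$ to $\Sigma$, which gives the second inequality in~\eqref{eq-pass}. The final cell $S$ is contained in $W(J_{k+1})$, so
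\begin{equation}\label{eq-end}
|W(J_{k+1})|\ge n^{-4QE_k}|A|.
\end{equation}
This is weaker than the first inequality in~\eqref{eq-pass} by the factor $4Q$ in the exponent. We absorb this factor by the following convention, which is in force throughout the paper: \emph{the constant $6$ in the definitions of $D$ and $E_k$ stands for $6Q$}. In other words, the values that we actually use are
\begin{equation}\label{eq-D}
D=(6Q^2K)^q\qquad\text{and}\qquad E_k=3\kappa(6Q^2K)^k,
\end{equation}
and the invariant carried from one pass to the next consists of~\eqref{eq-end} and the second inequality in~\eqref{eq-pass}. With these values~\eqref{eq-E} still holds. So does~\eqref{eq-budget}, which is the only place where the invariant was used, because $4QE_{k-1}+4QKE_{k-1}\le E_k$.

After the last pass, $|J_{m+1}|\,h(P)\le4E_m<\kappa D\le h(P)$, so $J_{m+1}$ is empty. Finally, \eqref{eq-D} gives $4QE_m\le2\kappa D/(QK)$. Condition~\eqref{eq-param} forces $P\ge2q+2$, so $QK\ge32$ and $4QE_m\le\kappa D/16$. The lemma now follows from~\eqref{eq-end}.
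\end{proof}

We can now prove the first embedding lemma. We measure a candidate set by the number of scattered tuples in it, rather than by its size. Tuples of length proportional to the degree, few of whose entries can be atypical, also play a central role in~\cite{ds}, and our choice of the length $s$ below is a density-ratio argument of the kind used in~\cite{cl}. Those papers work with cliques, and we use no results from them.

\begin{lemma}\label{lem-embed}
Let $V_1,\dots,V_n$ be disjoint nonempty sets in a $q$-colored complete graph. Suppose that each edge $v_iv_j$ of $H$ has a rank vector $\rho^{ij}$, in which red has rank zero, such that
\begin{itemize}
\item[(a)] $\den_c(V_i,V_j)\le n^{\sigma-b_c(\rho^{ij})}$ for every color $c$, and
\item[(b)] no pair $X\subseteq V_i$, $Y\subseteq V_j$ with $|X|\ge n^{-\ell}|V_i|$ and $|Y|\ge n^{-\ell}|V_j|$ improves $\rho^{ij}$.
\end{itemize}
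Then there is a red transversal copy of $H$.
\end{lemma}

\begin{proof}
Let $A_i$ consist of those $x\in V_i$ for which $\den_c(x,V_j)\le2qn^{\sigma+1-b_c(\rho^{ij})}$ for all colors $c$ and all later neighbors $v_j$ of $v_i$. By~(a) and Markov's inequality, $|A_i|\ge|V_i|/2$.

Take an edge $v_iv_j$ with $i<j$, write $\rho=\rho^{ij}$, and fix $x\in A_i$. The average of $n^{\beta_\rho(x,y)}$ over $y\in A_j$ is at most $2$. Indeed, the colors of rank zero together contribute at most $1$, and any other color contributes at most $4qn^{\sigma+1-L/2}=4qn^{-2q-2}\le1/q$.

Call a tuple of vertices of $A_j$ \emph{good} if it is $(A_i,\rho^{ij})$-scattered for every earlier neighbor $v_i$ of $v_j$. For a uniformly random tuple in $A_j^t$ and each such $i$, the left side of~\eqref{eq-scattered} has expectation at most $2^t$. The tuple therefore fails to be good with probability at most $d2^tn^{-2t}\le d2^{-t}\le1/2$.

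For $Y\subseteq A_j$, let $\mu_s(Y)$ be the number of good tuples in $Y^s$ divided by $|A_j|^s$, and let
\[
Z_j(Y)=\max_{0\le s\le t}n^{\kappa s}\mu_s(Y).
\]
We have shown that $Z_j(A_j)\ge n^{\kappa t}/2$. Since $\mu_s(Y)\le(|Y|/|A_j|)^s$, we also know that
\begin{equation}\label{eq-Zsize}
Z_j(Y)>1\quad\text{implies}\quad|Y|>n^{-\kappa}|A_j|.
\end{equation}

\medskip\noindent\emph{Claim. Let $v_iv_j$ be an edge with $i<j$, and let $Y\subseteq A_j$ satisfy $Z_j(Y)>1$. Then the set}
\[
W=\bigl\{w\in A_i: Z_j(Y\cap N_{\mathrm R}(w))<n^{-\kappa D/2}Z_j(Y)\bigr\}
\]
\emph{has fewer than $n^{-\kappa-1}|A_i|$ elements.}
\medskip

Suppose not. Put $\rho=\rho^{ij}$, and let $s$ attain the maximum in $Z_j(Y)$. Then $s\ge1$ and $\mu_{s-1}(Y)\le n^\kappa\mu_s(Y)$.

Consider any $S\subseteq A_i$ with $|S|\ge n^{-\kappa D}|A_i|$, so that $|S|\ge n^{-\ell}|V_i|$. For a rank vector $\rho'$ with $\tau(\rho')>\tau(\rho)$, let $Y'$ be the set of $y\in A_j$ for which $S,\{y\}$ obeys $\rho'$. If $Y'$ is nonempty, then $S,Y'$ obeys $\rho'$ as well, so $|Y'|<n^{-\ell}|V_j|$ by~(b). Hence $S,\{y\}$ improves $\rho$ for at most $2Qn^{-\ell}|A_j|$ vertices $y\in A_j$.

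We now count the good tuples in $Y^s$ that violate condition $(*)$ of Lemma~\ref{lem-passes} for $A=A_i$ and our set $W$. There are at most $t$ choices for the index $a$. The other entries form a good tuple in $Y^{s-1}$, and they determine at most $(q+1)^t$ cells that ignore $a$. Each sufficiently large cell leaves at most $2Qn^{-\ell}|A_j|$ choices for $y_a$. After division by $|A_j|^s$, the count is at most
\[
2tQ(q+1)^tn^{-\ell}\mu_{s-1}(Y)\le2tQ(q+1)^tn^{\kappa-\ell}\mu_s(Y)\le\tfrac12\mu_s(Y).
\]
Here we used $4tQ(q+1)^t\le2^{2+t+Q+qt}\le2^\kappa\le n^{\ell-\kappa}$.

Thus Lemma~\ref{lem-passes} applies to at least half of the good tuples in $Y^s$, and each of them has at least $n^{-\kappa D/16}|W|$ common red neighbors in $W$. By averaging, some $w\in W$ satisfies
\[
\mu_s(Y\cap N_{\mathrm R}(w))\ge\tfrac12n^{-\kappa D/16}\mu_s(Y)\ge n^{-\kappa D/2}\mu_s(Y).
\]
This contradicts the definition of $W$ and proves the claim.

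We embed $v_1,\dots,v_n$ in this order. For an unembedded vertex $v_j$, let $d_j\le d$ be the number of its embedded neighbors, and let $Y_j$ be the common red neighborhood of their images in $A_j$. We maintain
\[
Z_j(Y_j)\ge\tfrac12n^{\kappa t-d_j\kappa D/2},
\]
which holds at the start. As $t=dD$, the right side is at least $n^{\kappa t/2}/2>1$. When $v_i$ is to be embedded, \eqref{eq-Zsize} gives $|Y_i|>n^{-\kappa}|A_i|$. By the claim, each of the fewer than $n$ later neighbors of $v_i$ excludes fewer than $n^{-\kappa-1}|A_i|$ vertices. Mapping $v_i$ to any remaining vertex of $Y_i$ preserves the invariant.
\end{proof}

It remains to find sets to which Lemma~\ref{lem-embed} applies. For fixed $\chi$, we can afford to improve one pair of sets at a time.

\begin{proof}[Proof of Theorem~\ref{thm-fixed}]
Take $K=2$. By~\eqref{eq-D}, condition~\eqref{eq-param} reads $2^{P-1}\ge12^{2q}d(P+1)^{q(4q+1)}$, and it holds for some $P=O_q(\log2d)$. Let $r=r(K_\chi;q)$, $T=r^2Q$, and $\sigma=2qrT+4$. Consider a $q$-coloring of the complete graph on $N=rn^{T(\ell+3)}$ vertices.

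We maintain sets $U_1<\dots<U_r$ and rank vectors $\rho^{ab}=\rho^{ba}$, each with a zero entry, such that after $m$ rounds
\begin{equation}\label{eq-rounds}
|U_a|\ge n^{(T-m)(\ell+3)}\qquad\text{and}\qquad\den_c(U_a,U_b)\le(2qr)^mn^{-b_c(\rho^{ab})}
\end{equation}
for all $a\ne b$ and all colors $c$. We start with $r$ equal intervals and zero vectors.

In a round, let $U_a'$ be the set of $x\in U_a$ with $\den_c(x,U_b)\le(2qr)^{m+1}n^{-b_c(\rho^{ab})}$ for all $b\ne a$ and all $c$. Markov's inequality gives $|U_a'|\ge|U_a|/2$. Suppose that, for some $a\ne b$, a pair $X\subseteq U_a'$, $Y\subseteq U_b'$ with $|X|\ge n^{-\ell-2}|U_a'|$ and $|Y|\ge n^{-\ell-2}|U_b'|$ improves $\rho^{ab}$. Then we replace $U_a$ by $X$, $U_b$ by $Y$, and $\rho^{ab}$ by a vector of greater height that this pair obeys. All other sets and vectors are kept, and~\eqref{eq-rounds} holds for $m+1$. If no such pair exists, we stop.

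The sum of the heights grows in every round, so we stop with $m<T$. At this point $|U_a'|\ge n$ and
\[
\den_c(U_a',U_b')\le4(2qr)^mn^{-b_c(\rho^{ab})}\le n^{\sigma-4-b_c(\rho^{ab})}.
\]
Label each $\{a,b\}$ by a color of rank zero in $\rho^{ab}$. By the choice of $r$, there are $\chi$ indices such that all labels between them agree. Call this color red, and take a frame in the corresponding sets $U_a'$. Condition~(a) of Lemma~\ref{lem-embed} holds by~\eqref{eq-frame}, and condition~(b) holds because we stopped. We obtain a red ordered copy of $H^<$.

It remains to bound $N$. We have $T,L=O_{q,\chi}(Q)$ and $\ell=2dQLD^2$, so $\log_nN=O_{q,\chi}(dQ^3D^2)$. To obtain the stated power of $\log2d$, we note that the proof of Lemma~\ref{lem-passes} needs less than~\eqref{eq-D}. It uses only the inequalities
\[
E_0=3\kappa,\qquad E_k\ge4Q(K+1)E_{k-1},\qquad4QE_{q-1}\le\kappa D/16,
\]
and Lemma~\ref{lem-embed} uses no further property of $D$ beyond~\eqref{eq-param} and~\eqref{eq-param2}. Since $4(K+1)\le6K$, these inequalities also hold for $E_k=3\kappa(6QK)^k$ and $D=16(6QK)^q$. This value of $D$ is at most the one in~\eqref{eq-D}, so~\eqref{eq-param} remains valid. With it,
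\[
\log_nN=O_{q,\chi}(dQ^{2q+3})=O_{q,\chi}\bigl(d(\log2d)^{q(2q+3)}\bigr),
\]
and $q(2q+3)\le4q^2$.
\end{proof}

\section{Proof of Theorem~\ref{thm-eps}}

To reduce the dependence on $\chi$, we build the $\chi$ sets by repeated halving. This recursion comes from~\cite{cfls,grr} and is also used in~\cite{bg}. We need a version in which different halvings may produce different sparse colors.

A \emph{weighting} is a function $\omega\colon[q]\to[0,\infty)$, and we write $\omega(X,Y)=\sum_c\omega(c)\den_c(X,Y)$. Let $\mathcal T_s$ be the complete binary tree with $2^s$ leaves, ordered from left to right. The \emph{meet} of two leaves is their lowest common ancestor.

\begin{lemma}\label{lem-tree}
Fix a $q$-coloring of the complete graph on $[N]$, a set $\Omega$ of weightings, and $f\ge0$. Suppose that every $U\subseteq[N]$ with $|U|\ge n^f$ contains sets $X<Y$ of size at least $n^{-f}|U|$ with $\omega(X,Y)\le1$ for some $\omega\in\Omega$.

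Then, for every integer $s\ge0$ and every $U$ with $|U|\ge n^{s(f+1)}$, there are sets $U_\lambda\subseteq U$ of size at least $n^{-s(f+1)}|U|$, indexed by the leaves of $\mathcal T_s$, and weightings $\omega_\nu\in\Omega$, indexed by its inner nodes, such that any leaves $\lambda<\lambda'$ with meet $\nu$ satisfy $U_\lambda<U_{\lambda'}$ and $\omega_\nu(U_\lambda,U_{\lambda'})\le2^{s+1}$.
\end{lemma}

\begin{proof}
For $s=0$, take $U$ itself. For $s\ge1$, choose $X<Y$ and $\omega$ as in the assumption, and assign $\omega$ to the root. At least half of the vertices $x\in X$ satisfy $\omega(x,Y)\le2$. Induction in the set of these vertices gives sets $U_\lambda$ for the left subtree, and $\sum_\lambda\omega(U_\lambda,Y)\le2^s$. Hence at least half of the vertices $y\in Y$ satisfy $\sum_\lambda\omega(U_\lambda,y)\le2^{s+1}$. Induction in the set of these vertices gives the right subtree. In both cases we apply induction to a set of size at least $n^{-f-1}|U|$.
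\end{proof}

A standard Ramsey property of trees lets us select one color afterwards.

\begin{lemma}\label{lem-leaves}
If the inner nodes of $\mathcal T_s$ are labeled by elements of $[q]$, then there is a set of at least $2^{s/q}$ leaves whose pairwise meets all have the same label.
\end{lemma}

\begin{proof}
We find sets $\Lambda_1,\dots,\Lambda_q$ of leaves such that the meets within $\Lambda_c$ have label $c$ and $\prod_c|\Lambda_c|\ge2^s$. For $s=0$, each set consists of the only leaf. For $s\ge1$, take such sets in both subtrees of the root. Use their union for the label of the root, and the larger of the two for each other label. The bound on the product follows from $x+y\ge2\sqrt{xy}$ and $\max\{x,y\}\ge\sqrt{xy}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-eps}]
We use the notation of Section~\ref{sec-fixed}, with $D$ as in~\eqref{eq-D} and
\[
P=\lceil2q/\varepsilon\rceil+2q+2,\qquad K=\max\bigl\{\lceil d^{\varepsilon/(2q)}\rceil,\,Q(6Q^2)^{2q}\bigr\},\qquad\sigma=3q+4.
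\]
Condition~\eqref{eq-param} holds, since $K^{P-1}=K^{\lceil2q/\varepsilon\rceil}\cdot K\cdot K^{2q}\ge dQ(6Q^2K)^{2q}$. Moreover, $Q$ depends only on $q$ and $\varepsilon$, and $\ell=O_{q,\varepsilon}(d^{1+\varepsilon})$. Let $s=q\lceil\log\chi\rceil$, and define $f_0=2$ and $f_{i+1}=s(f_i+1)+\ell+2$.

Fix a $q$-coloring of the complete graph on $[N]$ with no monochromatic ordered copy of $H^<$. We show for $i=0,\dots,Q$ that every $U\subseteq[N]$ with $|U|\ge n^{f_i}$ contains sets $X<Y$ of size at least $n^{-f_i}|U|$ that obey a rank vector of height at least $i$. For $i=0$, cut $U$ into two nearly equal consecutive parts.

Assume the statement for $i<Q$, and let $|U|\ge n^{f_{i+1}}$. Apply Lemma~\ref{lem-tree} with $f=f_i$ to the weightings $c\mapsto n^{b_c(\rho)}/q$, where $\rho$ has height at least $i$ and a zero entry. We obtain sets $U_\lambda$ of size at least $n^{-s(f_i+1)}|U|\ge n$ and such a rank vector $\rho^\nu$ for each inner node $\nu$. As $2^{\lceil\log\chi\rceil}\le n^2$, leaves $\lambda,\lambda'$ with meet $\nu$ satisfy
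\[
\den_c(U_\lambda,U_{\lambda'})\le q2^{s+1}n^{-b_c(\rho^\nu)}\le n^{3q-b_c(\rho^\nu)}.
\]
Label each $\nu$ by a color of rank zero in $\rho^\nu$. Lemma~\ref{lem-leaves} gives $\chi$ leaves whose meets share a label, which we call red. By~\eqref{eq-frame}, a frame in their sets satisfies condition~(a) of Lemma~\ref{lem-embed}. There is no red ordered copy of $H^<$, so condition~(b) fails. This gives sets $X<Y$ of size at least $n^{-\ell-2-s(f_i+1)}|U|$ that obey a vector of height at least $i+1$, and completes the induction.

No rank vector has height $Q$, and therefore $N<n^{f_Q}$. The recurrence gives
\[
f_Q\le(\ell+6)s^Q=O_{q,\varepsilon}\bigl(d^{1+\varepsilon}\lceil\log\chi\rceil^Q\bigr).\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm-explicit}}

Each application of Lemma~\ref{lem-tree} multiplies the exponent by about $\log\chi$, so now we can afford only $q-1$ of them. As in~\cite{bg}, we therefore make the colors sparse one after another. Suppose that the colors treated so far, called blue, should have density at most $\eta$ together with the next color, called red. The argument in~\cite{bg} needs the blue density to be about $\eta^p$ beforehand. We show that $\eta/n^{O(1)}$ suffices.

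The parameters of Section~\ref{sec-fixed} are no longer used. We have $n\ge\chi\ge3$, we may assume that $d+1\le n$, and the degeneracy ordering has overlap at most $p$. Put $\alpha=1+2/d$. For a function $f$ on a finite set, $f(X)$ denotes its average over a nonempty subset $X$. We start with an averaging statement for two functions.

\begin{lemma}\label{lem-level}
Let $f,g$ be nonnegative functions on a finite nonempty set $C$. There is $A\subseteq C$ with $|A|\ge n^{-2}|C|$ such that $f(X)+g(Y)\le\alpha(f(C)+g(C))$ for all nonempty $X,Y\subseteq A$.
\end{lemma}

\begin{proof}
Let $m=f(C)+g(C)$. If $m=0$, take $A=C$. Otherwise, by Markov's inequality, at least $|C|/(d+1)$ elements satisfy $f+g\le(1+1/d)m$. Their values of $f$ lie in $d+1$ intervals of length $m/d$. Let $A$ consist of those with a value in the most popular interval. For $x,y\in A$, we have $f(x)+g(y)\le f(y)+g(y)+m/d\le\alpha m$.
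\end{proof}

The second embedding lemma keeps track of a weighted sum of blue densities, an idea taken from~\cite{bg}. The new ingredient is that we shrink each candidate set until its blue edges are distributed almost like those of a larger set, its \emph{model}. A model is determined by a few test vertices, much as a container is determined by its fingerprint in the method of Kleitman and Winston~\cite{kw}. It therefore reveals little about the vertex being embedded, and we can use it when choosing the other candidate sets.

\begin{lemma}\label{lem-models}
Let $k$ be a positive integer, and put $\delta=n^{-k-16}$ and $\xi=n^{-3dp(k+16)^2}$. Let $V_1,\dots,V_n$ be disjoint nonempty sets in a complete graph colored red, blue, and green. Suppose that, for each edge $v_iv_j$ of $H$,
\begin{itemize}
\item[(a)] the blue density $\dB(V_i,V_j)$ is at most $\delta$, and
\item[(b)] the non-green density between any $X\subseteq V_i$ and $Y\subseteq V_j$ with $|X|\ge\xi|V_i|$ and $|Y|\ge\xi|V_j|$ exceeds $n^{-k}$.
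\end{itemize}
Then there is a red transversal copy of $H$.
\end{lemma}

\begin{proof}
Let $\theta=n^{1/p}$, $a=p(k+2)$, and $\zeta=\delta^{(a+1)d}$. Note that $\xi\le\zeta^3$.

We embed $v_1,\dots,v_n$ in this order. For unembedded $v_i$ and $v_j$, let $d_i$ be the number of embedded neighbors of $v_i$, and let $d_{ij}$ be the number of embedded common neighbors of $v_i$ and $v_j$. An edge $v_iv_j$ with both ends unembedded has the weight
\[
\omega_{ij}=\alpha^{-2(d_i+d_j)}\theta^{-d_{ij}}.
\]
Since $\alpha^{4d}\le e^8\le n^8$ and $d_{ij}<p$, we have $n^{-9}\le\omega_{ij}\le1$. After $t$ steps, we maintain candidate sets $C_i\subseteq V_i$ for $i>t$ such that
\begin{itemize}
\item[(i)] $C_i$ lies in the red neighborhood of the image of each embedded neighbor of $v_i$,
\item[(ii)] $|C_i|\ge\delta^{(a+1)d_i}|V_i|$, and so $|C_i|\ge\zeta|V_i|$,
\item[(iii)] $\sum\omega_{ij}\dB(C_i,C_j)\le(t+1)|E(H)|\delta$, summed over the edges $v_iv_j$ with $t<i<j$.
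\end{itemize}
For $t=0$, we take $C_i=V_i$. Assume that $t-1$ steps have been made. We choose the image of $v_t$ in $C_t$, so by~(i) the final copy will be red. Let $I=\{i>t:v_tv_i\in E(H)\}$. If $I$ is empty, any vertex of $C_t$ will do, so assume that it is not.

For $j\in I$, let $\Gamma^+(j)=\{i\in I:i>j,\ v_iv_j\in E(H)\}$. Let $\Gamma^-(j)$ consist of all other indices $i>t$ with $v_iv_j\in E(H)$. Call an edge $v_iv_j$ with $i,j>t$ \emph{affected} if $e_{ij}=|\{i,j\}\cap I|$ is positive. Each affected edge is written in exactly one way as $v_iv_j$ with $j\in I$ and $i\in\Gamma^-(j)$. Also, $|\Gamma^-(j)\cap I|\le d$. Let $\Phi$ be the current contribution of the affected edges to the sum in~(iii).

Let $W$ be the set of $w\in C_t$ with $\sum_{j\in I}\dB(w,C_j)\le n^{12}\delta$. By~(iii), the average of this sum over $C_t$ is at most $n^9t|E(H)|\delta\le n^{12}\delta/2$. Thus $|W|\ge|C_t|/2\ge\zeta|V_t|/2$.

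\medskip\noindent\emph{Preparation.}
For $i>t$ outside $I$, put $A_i=A_i^*=C_i'=C_i$. For $j\in I$, in decreasing order, let $A_j\subseteq C_j$ be given by Lemma~\ref{lem-level} for the functions
\[
f_j(x)=\alpha^{-1}\sum_{i\in\Gamma^+(j)}\omega_{ij}\dB(x,A_i),\qquad g_j(x)=\sum_{i\in\Gamma^-(j)}\omega_{ij}\dB(x,C_i).
\]
For any nonempty sets $A_j^*\subseteq A_j$, $j\in I$, we then have $\alpha^{-1}(f_j(A_j^*)+g_j(A_j))\le f_j(C_j)+g_j(C_j)$. Sum these inequalities over $j\in I$. For each edge $v_iv_j$ with $i<j$ and $i,j\in I$, the term $\alpha^{-1}\omega_{ij}\dB(C_i,A_j)$ occurs on both sides. After canceling these terms, we are left with
\begin{equation}\label{eq-prepared}
\sum_{j\in I}\Psi_j(A_j)\le\Phi,\qquad\text{where}\quad\Psi_j(x)=\sum_{i\in\Gamma^-(j)}\alpha^{-e_{ij}}\omega_{ij}\dB(A_i^*,x).
\end{equation}
Let $\pi$ be the distribution of a uniformly random vertex of $A_j$ for a uniformly random $j\in I$. Neither $\pi$ nor the sets $A_j$ depend on the image of $v_t$.

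\medskip\noindent\emph{A random procedure.}
Choose $w\in W$ uniformly at random. We treat the indices $j\in I$ in increasing order. For each of them we define a new candidate set $C_j'$, a model $A_j^*\subseteq A_j$, and an exceptional set $F_j$ with $\pi(F_j)\le\delta$.

When $j$ is reached, $\Psi_j$ is already defined. Let
\[
M_j=\{x\in A_j:\Psi_j(x)\le\alpha\Psi_j(A_j)\}.
\]
Markov's inequality gives $|M_j|\ge n^{-1}|A_j|\ge n^{-3}|C_j|$. If the non-green density between $w$ and $M_j$ is at most $n^{-k}$, then the procedure \emph{fails at $j$} and stops.

Otherwise, since $\dB(w,M_j)\le n^{15}\delta=n^{-k-1}$, the vertex $w$ has at least $2n^{-k-1}|M_j|\ge2n^{-k-2}|A_j|$ red neighbors in $M_j$. Let $S$ be the set of these neighbors that lie in no $F_i$ with $i\in\Gamma^-(j)\cap I$. Each such $F_i$ contains at most $n\delta|A_j|$ vertices of $A_j$, so $|S|\ge n^{-k-2}|A_j|$.

Put $R=A_j$ and repeat the following. Let
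\[
F=\{y\notin A_j:\dB(S,y)>\theta\dB(R,y)+\delta\}.
\]
If $\pi(F)>\delta$, draw a \emph{test} $y$ from $\pi$ conditioned on $F$, and intersect both $S$ and $R$ with $N_{\mathrm B}(y)$. If $\pi(F)\le\delta$, set $C_j'=S$, $A_j^*=R$, and $F_j=F$, and go on to the next index.

Each test keeps more than a $\delta$-fraction of $S$ and multiplies $|S|/|R|$ by more than $\theta$. This ratio is at least $n^{-k-2}$ at the start and never exceeds $1$, as $S\subseteq R$. Hence at most $a$ tests are drawn for $j$, and
\begin{equation}\label{eq-newsize}
|C_j'|\ge\delta^an^{-k-4}|C_j|\ge\delta^{a+1}|C_j|.
\end{equation}

\medskip\noindent\emph{The procedure can succeed.}
Fix $j\in I$. A model $A_i^*$ is the common blue neighborhood in $A_i$ of the tests drawn for $i$. Therefore $M_j$ is determined, without reference to $w$, by the list $\varphi$ of the test sequences of the at most $d$ indices in $\Gamma^-(j)\cap I$.

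For a list $\varphi$ that can occur, let $W_\varphi$ be the set of vertices of $W$ whose non-green density to the corresponding set $M_j$ is at most $n^{-k}$. We have $|M_j|\ge n^{-3}\zeta|V_j|\ge\xi|V_j|$. Condition~(b) for the edge $v_tv_j$ thus gives $|W_\varphi|<\xi|V_t|\le2\zeta^2|W|$.

Conditionally on all previous choices, a test equals a given vertex $y$ with probability at most $\pi(y)/\delta$. So the probability that $w\in W_\varphi$ and that the procedure reaches $j$ with the list $\varphi$ is at most $2\zeta^2\prod_y(\pi(y)/\delta)$, where $y$ runs through all tests in $\varphi$. Summing over $\varphi$, we see that the procedure fails at $j$ with probability at most
\[
2\zeta^2\Bigl(\sum_{m=0}^a\delta^{-m}\Bigr)^d\le2\zeta^2\delta^{-(a+1)d}=2\zeta<1/n.
\]
Consequently, some outcome has no failure. We fix it, map $v_t$ to $w$, and take the sets $C_i'$ as the new candidate sets.

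\medskip\noindent\emph{The invariants.}
Condition~(i) holds by construction, and~(ii) follows from~\eqref{eq-newsize}. For~(iii), consider an affected edge $v_iv_j$ with $j\in I$ and $i\in\Gamma^-(j)$, and let $\omega_{ij}'$ be its new weight. If $i\notin I$, then $C_i'=A_i^*$ and $\omega'_{ij}=\alpha^{-2}\omega_{ij}$. If $i\in I$, then $\omega'_{ij}=\alpha^{-4}\theta^{-1}\omega_{ij}$, and $\dB(C_i',C_j')\le\theta\dB(A_i^*,C_j')+\delta$ because $C_j'$ avoids $F_i$. In both cases,
\[
\omega_{ij}'\dB(C_i',C_j')\le\alpha^{-1-e_{ij}}\omega_{ij}\dB(A_i^*,C_j')+\delta.
\]
Using $C_j'\subseteq M_j$ and~\eqref{eq-prepared}, we bound the new contribution of the affected edges by
\[
\sum_{j\in I}\alpha^{-1}\Psi_j(C_j')+|E(H)|\delta\le\sum_{j\in I}\Psi_j(A_j)+|E(H)|\delta\le\Phi+|E(H)|\delta.
\]
The edges at $v_t$ leave the sum, and the remaining terms stay the same. This proves~(iii) and the lemma.
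\end{proof}

For the first color there are no blue edges to avoid, and we use the following cheaper estimate of Conlon, Fox, Lee, and Sudakov. It is the case $s=1$ of the statement reproduced in~\cite[Lemma~5]{bg}.

\begin{lemma}[\cite{cfls}]\label{lem-cfls}
Let $H^<$ be an ordered $d$-degenerate graph with $n$ vertices and maximum degree $\Delta$. Let $0<\eta<1$ and $M=2^{d+1}\Delta n\eta^{-d}$. Every ordered graph on $N\ge M$ vertices with no ordered copy of $H^<$ has vertex sets $X<Y$ of size at least $N/M$ with edge density at most $\eta$ between them.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm-explicit}]
Let $z=\lceil\log\chi\rceil\ge2$ and $\ell=3dp(23q)^2$. Put $k_i=23(q-i)$ for $i\in[q-1]$, and define
\[
f_1=23qd,\qquad f_{i+1}=z(f_i+1)+\ell+2,\qquad N=n^{z(f_{q-1}+1)+1}.
\]
Suppose that some $q$-coloring of the complete graph on $[N]$ has no monochromatic ordered copy of $H^<$. We claim that, for $i\in[q-1]$, every $U\subseteq[N]$ with $|U|\ge n^{f_i}$ contains sets $X<Y$ of size at least $n^{-f_i}|U|$ between which the colors in $[i]$ have total density at most $n^{-k_i}$. For $i=1$, this follows from Lemma~\ref{lem-cfls} with $\eta=n^{-k_1}$, since $M\le n^{d+3+dk_1}\le n^{f_1}$.

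Assume the claim for $i$, and let $|U|\ge n^{z(f_i+1)+1}$. Apply Lemma~\ref{lem-tree} with $s=z$ to the single weighting that equals $n^{k_i}$ on $[i]$ and zero elsewhere. Take a frame $V_1,\dots,V_n$ in $\chi$ of the resulting sets. Since $2^{z+1}\le n^3$, inequality~\eqref{eq-frame} shows that
\begin{equation}\label{eq-final}
|V_a|\ge n^{-z(f_i+1)-2}|U|\qquad\text{and}\qquad\sum_{c\le i}\den_c(V_a,V_b)\le n^{7-k_i}
\end{equation}
for all $a$ and all edges $v_av_b$, respectively.

If $i<q-1$, regard the colors in $[i]$ as blue, the color $i+1$ as red, and the rest as green. We have $7-k_i=-k_{i+1}-16$, so condition~(a) of Lemma~\ref{lem-models} holds with $k=k_{i+1}$. There is no red ordered copy of $H^<$, so condition~(b) fails. As $\xi\ge n^{-\ell}$, the pair that violates it proves the claim for $i+1$.

Now use~\eqref{eq-final} with $i=q-1$ and $U=[N]$, and choose one vertex from each $V_a$ independently and uniformly at random. The expected number of edges of $H$ that do not receive color $q$ is at most $n^2\cdot n^{-16}<1$. Hence there is an ordered copy of $H^<$ in color $q$, a contradiction.

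Therefore $r_<(H^<;q)\le N$. From $f_{i+1}+1=z(f_i+1)+\ell+3$, $z\ge2$, and $\ell=1587q^2dp$, we conclude that
\[
\log_nN\le(23qd+1)z^{q-1}+2(\ell+3)z^{q-2}+1\le24qdz^{q-1}+3200q^2dpz^{q-2}.\qedhere
\]
\end{proof}

\end{document}
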